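\documentclass[a4paper]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\begin{center}
{\Large\bf Globally attracting solutions for the viscous Burgers equation
with time-dependent forcing -- a proof by the second derivative test}

\vskip 0.5cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Cyranka and Zgliczy\'nski proved, with computer assistance, that for two
families of nonautonomous forcings the viscous Burgers equation on the circle
has a solution which attracts exponentially all solutions with the same mean.
We give a short proof by hand. It rests on one comparison lemma, proved by the
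second derivative test. The proof works for every positive viscosity, every
mean and forcings of any size, and the constants in the maximum norm are
explicit.
\end{abstract}

\section{Introduction}

We give an elementary proof that the equation
\begin{equation}\label{eq:burgers}
  u_t+uu_x-\nu u_{xx}=f(t,x),\qquad x\in\T=\R/2\pi\mathbb{Z},
\end{equation}
has, for each value of the mean of $u$, a solution defined for all times which
attracts the other solutions exponentially. The forcing need not be periodic in
time. When it is, so is the attracting solution.

Let us first recall the result of Cyranka and Zgliczy\'nski \cite{CZ}, which
extends the work \cite{C} on constant forcing. Their proof builds an absorbing
set in Fourier space, finds a small region where the flow contracts, and checks
by rigorous numerical integration that the first set is carried into the
second. To state the result, let $\mathcal{P}(\varepsilon)$ be the set of
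functions $\sum_{k=1}^3(\beta_k(t)\sin kx+\gamma_k(t)\cos kx)$ with continuous
$\beta_k,\gamma_k\colon\R\to[-\varepsilon,\varepsilon]$, and put
\begin{align*}
  S_1={}&1.6\cos 2x-2\sin 3x+\mathcal{P}(0.03),\\
  S_2={}&(1+\sin t)\bigl(0.7(\cos 2x+\sin 2x)-0.8(\cos 3x+\sin 3x)\bigr)\\
        &-0.6(\sin x+\sin t\cos x)+\mathcal{P}(5\cdot10^{-5}).
\end{align*}

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{CZ}}]\label{thm:CZ}
Let either $\nu\in[2,2.1]$ and $f\in S_1$, or $\nu=2$ and $f\in S_2$. Then
\eqref{eq:burgers} has a classical solution on the whole time axis which
attracts exponentially every solution with initial value $u_0\in C^4(\T)$,
$\int_0^{2\pi}u_0\,dx=\pi$. It is periodic in time if $f$ is.
\end{theorem}

The numerical values play no role in our proof. We assume only that $\nu>0$ and
\begin{description}
\item[(F)] $f$ and each of its $x$-derivatives are continuous and bounded on
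$\R\times\T$, and $\int_0^{2\pi}f(t,x)\,dx=0$ for all $t$.
\end{description}
We fix $M>0$ such that $\bigl|\int_y^x f(t,\xi)\,d\xi\bigr|\le M$ for all
$t,x,y\in\R$. Any positive $M\ge\pi\sup|f|$ will do. Below, $\|\cdot\|$ is the
maximum norm on $\T$.

\begin{theorem}\label{thm:main}
Let $\nu>0$, $\alpha\in\R$, and let $f$ satisfy {\rm(F)}. Put
\[
  \kappa=2\pi M/\nu^2,\qquad C=1+2\pi\kappa,\qquad
  \lambda=\nu\kappa^2e^{-2\pi\kappa}.
\]
Then \eqref{eq:burgers} has exactly one bounded classical solution $u_*$ on
$\R\times\T$ with mean $\alpha$. Every period of $f$ in time is a period of
$u_*$. For every $s\in\R$ and every $u_0\in C(\T)$ with mean $\alpha$ there is
a unique solution $u$ on $[s,\infty)$ with $u(s)=u_0$, and
\begin{equation}\label{eq:main}
  \|u(t)-u_*(t)\|\le Ce^{-\lambda(t-s)}\|u_0-u_*(s)\|,\qquad t\ge s.
\end{equation}
The convergence is also exponential in every Sobolev space $H^m(\T)$.
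\end{theorem}

The idea is to estimate the integrals $\int_y^x w$ of the difference $w=u-v$ of
two solutions by a concave function of the length $x-y$. Where such an estimate
fails by the largest amount, the first derivative test gives $w(x)=w(y)$. The
term quadratic in $w$ then cancels, and the size of $u$ disappears from the
problem. A parabola as the concave function gives bounded solutions. The
function $1-e^{-\kappa z}$ shows that a bounded solution attracts all the
others, from any distance. Hence there is no need for an absorbing set, or for
separate local and global arguments.

Several analytic proofs of results of this kind are known, and the qualitative
content of Theorem~\ref{thm:main} is not new. Sinai \cite{Si} treated
time-periodic forcing through the Cole--Hopf transformation and the
Feynman--Kac formula; see \cite{R} for a version based on Birkhoff's
contraction theorem. Jauslin, Kreiss and Moser \cite{JKM} proved attraction for
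time-periodic forcing, and Kalita and Zgliczy\'nski \cite{KZ} for bounded
forcing, in both cases without a rate on the circle. The closest result, and
the simplest earlier proof known to us that covers Theorem~\ref{thm:CZ}, is due
to Djurdjevac and Shirikyan \cite{DS}, who allow a general flux and less
regular forcing. They combine dissipative estimates in $L^2$, $H^1$ and $H^2$,
the non-expansion of the $L^1$ distance, and the Krylov--Safonov Harnack
inequality. Here Lemma~\ref{lem:comp} replaces all of these. The only other
ingredient is the usual local existence theorem, which we prove in the
appendix.

The technique behind Lemma~\ref{lem:comp} is also an old one. It is Kruzhkov's
doubling of the space variable \cite{K} (see also \cite{AC,IL,KNV,PP}), applied
to a primitive of $u-v$. Porretta \cite{P} used doubling to prove decay of
oscillations for linear drift-diffusion equations. Its probabilistic
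counterpart is coupling by reflection with a concave distance \cite{E}, by
which Conforti \cite{Co} obtained estimates analogous to our
Lemmas~\ref{lem:bound} and~\ref{lem:lip} for autonomous
Hamilton--Jacobi--Bellman equations on $\R^d$ with a dissipative drift. The
construction of $u_*$ by sending the initial time to $-\infty$ is standard and
appears in \cite{DS}. Our contribution is to show that a single two-point
comparison suffices for the forced Burgers equation, and that it gives
\eqref{eq:main} with constants independent of $u_0$ and $\alpha$.

\subsection{Notation}

Functions on $\T$ are identified with $2\pi$-periodic functions on $\R$, and
$u(t)$ stands for $u(t,\cdot)$. The mean of $g$ is
$\frac1{2\pi}\int_0^{2\pi}g\,dx$, and $\osc g=\max g-\min g$. We put
$\|g\|_{H^m}^2=\sum_k(1+k^2)^m|g_k|^2$, where $g_k$ are the Fourier
coefficients of $g$, and $\|g\|_2=\|g\|_{H^0}$.

\section{Viscous Burgers equation on the circle}

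\begin{definition}
A (classical) \emph{solution on $[s,T]$} is a continuous function $u$ on
$[s,T]\times\T$ such that, for $t>s$, the derivatives $u_t,u_x,u_{xx}$ exist,
are continuous and satisfy \eqref{eq:burgers}. A solution on $[s,\infty)$ or on
$\R$ is a function which is a solution on every compact subinterval.
\end{definition}

All forcings below satisfy (F). Integrating \eqref{eq:burgers} over $\T$, we
see that the mean of a solution does not depend on time. The following lemma is
standard; see Appendix~\ref{sec:local}.

\begin{lemma}\label{lem:local}
For every $\rho>0$ there is $\tau>0$ with the following property. For all
$s\in\R$ and $u_0\in C(\T)$ with $\|u_0\|\le\rho$ there is a solution on
$[s,s+\tau]$ with $u(s)=u_0$, and $\|u(s+\tau)\|_{H^m}$ is bounded by a
constant depending only on $m,\rho,\nu,f$.
\end{lemma}

\section{Comparison lemma}

\begin{lemma}\label{lem:comp}
Let $u$ and $v$ be solutions on $[s,T]$ with the same mean and with forcings
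$f$ and $g$ respectively. Put $w=u-v$. Let $B,N\ge0$ be such that, for all
$t\in[s,T]$ and $x,y\in\R$,
\[
  \osc v(t)\le B,\qquad \Bigl|\int_y^x(f-g)(t,\xi)\,d\xi\Bigr|\le N.
\]
Let $\Phi(t,z)\ge0$ be a $C^2$ function on $[s,T]\times[0,2\pi]$ such that
$\Phi(t,0)=0$ and
\begin{gather}
  \Phi_t>2\nu\Phi_{zz}+B|\Phi_z|+N,\label{eq:super}\\
  \Phi(s,z)\ge z\,\|w(s)\|.\label{eq:init}
\end{gather}
Then $\|w(t)\|\le\Phi_z(t,0)$ for all $t\in[s,T]$.
\end{lemma}

\begin{proof}
Fix $\sigma\in\{-1,1\}$ and consider
\[
  Z(t,x,y)=\sigma\int_y^x w(t,\xi)\,d\xi-\Phi(t,x-y),
  \qquad s\le t\le T,\quad 0\le x-y\le2\pi .
\]
It is enough to show that $Z\le0$. Indeed, dividing by $x-y$ and letting
$x\downarrow y$ then gives $\sigma w(t,y)\le\Phi_z(t,0)$.

The function $Z$ is continuous and does not change when $2\pi$ is added to both
$x$ and $y$. So it attains its maximum at some point $(t,x,y)$. Suppose that
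the maximum is positive. Then $t>s$ by \eqref{eq:init}. Also $0<x-y<2\pi$,
because the integral vanishes when $x-y$ is $0$ or $2\pi$. At this point
$Z_t\ge0$, while $Z_x=Z_y=0$ and $Z_{xx}+Z_{yy}\le0$ read
\begin{equation}\label{eq:test}
  \sigma w(t,x)=\sigma w(t,y)=\Phi_z,\qquad
  \sigma\bigl(w_x(t,x)-w_x(t,y)\bigr)\le2\Phi_{zz}.
\end{equation}
Subtracting the equations for $u$ and $v$ gives
\begin{equation}\label{eq:w}
  w_t=\bigl(\nu w_x-vw-\tfrac12w^2\bigr)_x+f-g .
\end{equation}
We integrate \eqref{eq:w} from $y$ to $x$ and use \eqref{eq:test}. The two
values of $\frac12w^2$ cancel, and we get
\begin{align*}
  Z_t&\le2\nu\Phi_{zz}-\bigl(v(t,x)-v(t,y)\bigr)\Phi_z+N-\Phi_t\\
     &\le2\nu\Phi_{zz}+B|\Phi_z|+N-\Phi_t<0 .
\end{align*}
This contradicts $Z_t\ge0$.
\end{proof}

\section{Bounds for solutions and for the distance between them}

\subsection{Solutions starting from a constant}

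\begin{lemma}\label{lem:bound}
If $u$ is a solution on $[s,T]$ and $u(s)\equiv\alpha$, then
$\|u(t)-\alpha\|\le\pi M/\nu$ for all $t\in[s,T]$.
\end{lemma}

\begin{proof}
The constant $v\equiv\alpha$ is a solution with forcing $g=0$. We apply
Lemma~\ref{lem:comp} with $B=0$, $N=M$ and
\[
  \Phi(t,z)=\frac{M}{2\nu}\,z(2\pi-z).
\]
Condition \eqref{eq:super} reads $0>-2M+M$, condition \eqref{eq:init} holds
because $w(s)=0$, and $\Phi_z(t,0)=\pi M/\nu$.
\end{proof}

\subsection{Contraction}

\begin{lemma}\label{lem:lip}
Let $u$ and $v$ be solutions on $[s,T]$ with the same forcing and the same
mean. Let $\kappa>0$ be any number such that $\osc v(t)\le\nu\kappa$ on
$[s,T]$. Put $C=1+2\pi\kappa$ and $\lambda=\nu\kappa^2e^{-2\pi\kappa}$. Then
\[
  \|u(t)-v(t)\|\le Ce^{-\lambda(t-s)}\|u(s)-v(s)\|,\qquad t\in[s,T].
\]
\end{lemma}

\begin{proof}
On $[0,2\pi]$ the function $\varphi(z)=1-e^{-\kappa z}$ satisfies
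\[
  2\nu\varphi''+\nu\kappa|\varphi'|=-\nu\kappa^2e^{-\kappa z}
  \le-\lambda<-\lambda\varphi,
  \qquad
  \varphi(z)\ge\frac{\kappa z}{1+\kappa z}\ge\frac{\kappa z}{C}.
\]
For any $\delta>\|u(s)-v(s)\|$ these inequalities give \eqref{eq:super} and
\eqref{eq:init} with $B=\nu\kappa$, $N=0$ and
\[
  \Phi(t,z)=\frac{C\delta}{\kappa}\,e^{-\lambda(t-s)}\varphi(z).
\]
Lemma~\ref{lem:comp} yields $\|u(t)-v(t)\|\le C\delta e^{-\lambda(t-s)}$. Now
let $\delta\downarrow\|u(s)-v(s)\|$.
\end{proof}

\begin{rem}\label{rem:cont}
Every solution on $[s,T]$ is bounded, so Lemma~\ref{lem:lip} implies uniqueness
for the initial value problem. Consequently, a solution which satisfies
$\|u(t)\|\le\rho$ for as long as it exists extends to $[s,\infty)$. To see
this, apply Lemma~\ref{lem:local} at the times $s+j\tau/2$, $j=0,1,\dots$. The
overlapping pieces agree by uniqueness.
\end{rem}

\section{Proof of Theorem~\ref{thm:main}}

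There are three steps. We construct $u_*$ as a limit, we show that it is an
attracting solution, and we deduce the remaining claims. Put $R=\pi M/\nu$, so
that $2R=\nu\kappa$.

\paragraph{Step 1.}
For $n\in\mathbb{N}$ let $v_n$ be the solution with $v_n(-n)\equiv\alpha$. By
Lemma~\ref{lem:bound} and Remark~\ref{rem:cont} it exists on $[-n,\infty)$ and
$\|v_n(t)-\alpha\|\le R$. In particular $\osc v_n(t)\le\nu\kappa$, and
Lemma~\ref{lem:lip} gives
\[
  \|v_k(t)-v_n(t)\|\le CRe^{-\lambda(t+n)},\qquad k\ge n,\quad t\ge-n .
\]
Hence $v_n$ converges, uniformly on every set $[s,\infty)\times\T$, to a
continuous function $u_*$ on $\R\times\T$. It has mean $\alpha$, and
$\|u_*(t)-\alpha\|\le R$.

\paragraph{Step 2.}
Let $u_0\in C(\T)$ have mean $\alpha$, and let $u$ be the solution with
$u(s)=u_0$. We apply Lemma~\ref{lem:lip} to $u$ and $v_n$, and let
$n\to\infty$. This gives \eqref{eq:main} for as long as $u$ exists. So $u$
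stays bounded, and by Remark~\ref{rem:cont} it exists on $[s,\infty)$.

For $u_0=u_*(s)$, inequality \eqref{eq:main} says that $u=u_*$ on $[s,\infty)$.
Since $s$ is arbitrary, $u_*$ is a classical solution on $\R$.

\paragraph{Step 3.}
If $u$ is a bounded solution on $\R$ with mean $\alpha$, then letting
$s\to-\infty$ in \eqref{eq:main}, with $u_0=u(s)$, gives $u=u_*$. If $f$ has
period $p$ in time, then $u_*(\cdot+p)$ is such a solution, so $u_*$ has period
$p$.

Finally, let $u$ be as in Step 2, and let $\rho$ bound both $|u|$ and $|u_*|$.
Lemma~\ref{lem:local}, applied at time $t-\tau$, shows that $w(t)=u(t)-u_*(t)$
is bounded in $H^{2m}$ uniformly in $t\ge s+\tau$. By the Cauchy--Schwarz
inequality and \eqref{eq:main},
\[
  \|w(t)\|_{H^m}^2\le\|w(t)\|_2\,\|w(t)\|_{H^{2m}}=O(e^{-\lambda t})
  \qquad\text{as }t\to\infty .
\]
The proof is complete.\qed

\section{The example forcings}

\begin{proof}[Proof of Theorem~\ref{thm:CZ}]
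Every $f\in S_1\cup S_2$ is a trigonometric polynomial in $x$ with no constant
term and with bounded continuous coefficients. So (F) holds, and
Theorem~\ref{thm:main} applies with $\alpha=1/2$.
\end{proof}

The $H^4$ norm dominates the norm $\sup_k|k|^4|w_k|$ of the phase space used in
\cite{CZ}, so the convergence is exponential in that norm too.
Theorem~\ref{thm:main} also covers every row of \cite[Tables 1 and 2]{CZ},
including the four rows where the computation did not establish global
attraction.

\begin{rem}
This remark is not needed for either theorem. For $S_1$ and $S_2$ our $\lambda$
is extremely small. These forcings are, however, within reach of the classical
energy argument for small data (compare \cite{CHJK}), which gives the realistic
rate
\begin{equation}\label{eq:rate}
  \|u(t)-u_*(t)\|_2\le e^{-(t-s)}\|u(s)-u_*(s)\|_2
  \qquad\text{for all }\nu\ge2 .
\end{equation}
Indeed, in both families the three harmonics of $f$ have amplitudes at most
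$0.9$, $2$ and $2.3$. So the primitive $F$ of $f$ with zero mean satisfies
$\|F\|_2^2\le\frac12\bigl(0.9^2+1+(2.3/3)^2\bigr)<1.2$. For $q=u_*-\alpha$ we
have
\[
  \frac{d}{dt}\|q\|_2^2\le-2\nu\|q_x\|_2^2+2\|F\|_2\|q_x\|_2
  \le-\nu\|q\|_2^2+1.2/\nu .
\]
As $q$ is bounded on the whole time axis, $\|q\|_2^2\le1.2/\nu^2\le0.3$. The
function $w=u-u_*$ has zero mean, so
$\|w\|\le\sum_k|w_k|\le\frac{\pi}{\sqrt3}\|w_x\|_2$. Multiplying \eqref{eq:w}
by $w$ and integrating, we obtain
\[
  \frac12\frac{d}{dt}\|w\|_2^2\le-\nu\|w_x\|_2^2+\|q\|_2\,\|w\|\,\|w_x\|_2
  \le-\Bigl(\nu-\frac{\pi}{\sqrt{10}}\Bigr)\|w_x\|_2^2\le-\|w\|_2^2 ,
\]
which proves \eqref{eq:rate}. For comparison, the Lipschitz constant computed
in \cite{CZ} for $S_2$, near the attracting orbit, corresponds to a rate of
about $1.6$.
\end{rem}

\section{Conclusion}

Given local existence, one comparison lemma yields uniqueness, global
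existence, the attracting solution, its periodicity and the exponential rate.
The argument relies on the equation being scalar and of second order. It
therefore simplifies the proof of the theorems of \cite{CZ}, but it does not
replace the method of that paper, which also locates the attracting orbit
accurately and is meant to apply to equations without a maximum principle.

\appendix
\section{Proof of Lemma~\ref{lem:local}}\label{sec:local}

Let $P_t=e^{\nu t\partial_x^2}$ be the heat semigroup. It is a convolution with
a Gaussian, so $\|P_tg\|\le\|g\|$ and
$\|\partial_xP_tg\|\le(\nu t)^{-1/2}\|g\|$. Consider the equation
\begin{equation}\label{eq:mild}
  u(t)=P_{t-s}u_0+\int_s^t\Bigl(P_{t-r}f(r)
       -\tfrac12\partial_xP_{t-r}\bigl(u(r)^2\bigr)\Bigr)\,dr .
\end{equation}
Choose $\tau>0$ with $\tau\sup|f|\le\rho/2$ and $4\rho\sqrt{\tau/\nu}\le1/2$.
Then the right-hand side of \eqref{eq:mild} maps the closed ball of radius
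$2\rho$ in $C([s,s+\tau]\times\T)$ into itself, with Lipschitz constant at most
$1/2$. Let $u$ be its fixed point. By the semigroup property, \eqref{eq:mild}
remains true with $(s,u_0)$ replaced by $(s',u(s'))$ for any $s'\in(s,t)$.

It remains to check regularity. For $t>0$ the operator $P_t$ maps $H^0$ into
every $H^m$, and by (F) the forcing is continuous and bounded with values in
every $H^m$. The norm of $\partial_xP_t\colon H^m\to H^{m+3/4}$ is
\[
  \sup_{k\in\mathbb{Z}}\,|k|(1+k^2)^{3/8}e^{-\nu k^2t}\le2(\nu t)^{-7/8},
\]
which is integrable at $t=0$. Hence, if $u^2\in C([s',s+\tau];H^m)$, then
\eqref{eq:mild} gives $u\in C((s',s+\tau];H^{m+3/4})$. The same then holds for
$u^2$, because $H^{m+3/4}$ is a Banach algebra for $m\ge0$. Starting from
$m=0$, we get by induction that $u\in C((s,s+\tau];H^m)$ for every $m$. At each
stage the bound on $[s+\varepsilon,s+\tau]$ depends only on
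$m,\varepsilon,\rho,\nu,f$. Finally, differentiating each Fourier coefficient
of \eqref{eq:mild} in $t$ and integrating back gives
\[
  u(t)=u(s')+\int_{s'}^t(\nu u_{xx}-uu_x+f)(r)\,dr,\qquad s<s'<t\le s+\tau .
\]
The integrand is continuous in $(r,x)$, so $u$ is a classical solution.\qed

\end{document}
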